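\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Mod}{\textnormal{Mod-}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Ziegler closures of ray and coray tubes via $k[[x]]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gregory's theorem that the Ziegler closure of a ray or coray tube over a finite-dimensional algebra is obtained by adding a direct limit for each ray, an inverse limit for each coray and finitely many generic modules. The whole tube comes from a single interpretation functor on $k[[x]]$-modules, so its closure can be read off from Kulikov's theorem on basic submodules. The limits are shown to be indecomposable by means of a factorisation property of irreducible maps and Matlis duality. The field is arbitrary and the tube need not be standard.
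\end{abstract}

\maketitle

A ray tube is an Auslander-Reiten component whose shape is obtained from that of a stable tube by inserting rays which start at projective modules. Coray tubes are defined dually. Both are among the coherent tubes of D'Este and Ringel \cite{DR}.

Krause \cite{Krause} described the Ziegler closure of a stable tube by letting $k[[x]]$ act on an inverse limit of modules in the tube and tensoring with the resulting bimodule. Gregory \cite[Theorem 8.1 and Corollary 8.2]{Gregory} extended this to ray and coray tubes. She showed that the infinite-dimensional points of the closure are the direct limits along rays, the inverse limits along corays and finitely many generic modules. Her theorem includes the indecomposability of the inverse limits, which was new even for stable tubes. Bushell \cite{Bushell} later computed the closures of some further tubes over particular algebras.

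Gregory's proof has three parts. She classifies the finitely presented and the indecomposable pure-injective modules over iterated one-point extensions of $k[[x]]$, and constructs a projective bimodule over such a ring. She then develops a theory of short embeddings to study the endomorphism rings of the direct limits. Finally she passes to duals by a transfinite induction on elementary socles and a theorem of Herzog \cite{Herzog}. We prove her theorem without any of these. No result of \cite{Gregory} or \cite{Krause} is used.

The main observation is that Krause's ring $k[[x]]$ already suffices for unstable tubes, provided that the bimodule is allowed to have torsion. Let $Y$ be the direct sum of the direct limits along \emph{all} the rays of a ray tube. The irreducible maps along the corays glue to one endomorphism $x$ of $Y$, and the modules in the tube are exactly the indecomposable summands of the kernels of the powers of $x$. So the tube comes from the functor $\Hom_{k[[x]]}(Y^*,-)$. This functor need not be exact, but exactness is never required.

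In section \ref{functors} we compute the closure of the image of such a functor. In section \ref{duals} we give criteria for a union of finite-dimensional modules, and for its $k$-dual, to be indecomposable. In section \ref{tubes} we construct $x$ and check these criteria. Section \ref{closures} deduces the theorem for ray tubes and for coray tubes.

The plan of transporting the Ziegler spectrum of $k[[x]]$ along a functor is Krause's. Locally nilpotent endomorphisms with finite-length kernel are the basis of Ringel's work on Pr\"ufer modules \cite{Ringel}. Analogues of basic submodules are familiar over tame hereditary algebras; see \cite{AHK} for a recent account. What we add is the bimodule $Y$ for unstable tubes, the argument of section \ref{duals} for duals, and the resulting short route to the theorem.

Throughout, $k$ is a field, $A$ is a finite-dimensional $k$-algebra and $M^*=\Hom_k(M,k)$. Modules are right modules unless we say otherwise. We put $V=k[[x]]$, $K=k((x))$, $E=K/V$ and $V_a=V/x^aV$ for $a\geq 1$.

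\section{Preliminaries}

Our reference for purity and pp-formulas is \cite{PSL}. A subcategory of a module category is \textbf{definable} if it is closed under products, direct limits and pure submodules. The \textbf{Ziegler closure} of a set $X$ of indecomposable pure-injectives consists of the indecomposable pure-injectives in the smallest definable subcategory containing $X$. A module is \textbf{generic} if it is indecomposable, infinite-dimensional and of finite length over its endomorphism ring.

An \textbf{interpretation functor} is an additive functor between module categories which commutes with products and direct limits. It preserves direct sums. It also preserves pure exact sequences, since these are the direct limits of split exact sequences.

We write $\perp$ for annihilators with respect to the pairing between $M^n$ and $(M^*)^n=(M^n)^*$. We use the following textbook facts.

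\begin{enumerate}[label=(F\arabic*),ref=F\arabic*,leftmargin=*]
\item\label{pp} A pp-definable subgroup $\phi(M)\subseteq M^n$ is stable under $\End(M)$. Its annihilator $\phi(M)^\perp$ is pp-definable in $M^*$, by the dual formula \cite[\S1.3]{PSL}.

\item\label{pi} Modules with dcc on pp-definable subgroups are $\Sigma$-pure-injective, and $k$-duals are pure-injective. An indecomposable pure-injective has a local endomorphism ring. If $M$ is pure-injective and $\bar v\in M^n$ satisfies every pp-formula satisfied by $\bar u\in M^n$, then some endomorphism of $M$ sends $\bar u$ to $\bar v$ \cite[\S\S4.3, 4.4]{PSL}.

\item\label{endo} A module of finite length over its endomorphism ring is a direct sum of copies of finitely many indecomposable modules with the same property, and these are pure-injective \cite[\S4]{CB}. Finite-dimensional indecomposable $A$-modules are isolated in the Ziegler spectrum \cite[\S5.3]{PSL}.

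\item\label{tensor} The assignment $M\mapsto T_M:=M\otimes_A-$ is a full embedding of $\Mod A$ into the Grothendieck category of additive functors from finite-dimensional left $A$-modules to abelian groups. It preserves direct sums, sends pure exact sequences to exact sequences and sends pure-injectives to injectives \cite[\S12.1]{PSL}.

\item\label{kulikov} (Kulikov) Every $V$-module $L$ has a pure submodule $L'$ such that $L'$ is a direct sum of cyclic modules and $L/L'$ is divisible. A divisible $V$-module is a direct sum of copies of $E$ and $K$. See \cite{Kaplansky} or \cite{KT}.

\item\label{matlis} (Matlis \cite{Matlis}) Let $x$ be a locally nilpotent operator with finite-dimensional kernel on a $k$-vector space $U$. Then $U$ is an artinian $V$-module, and taking the coefficient of $x^{-1}$ identifies $\Hom_V(U,E)$ with $U^*$. The $V$-module $U^*$ is finitely generated, the natural map $U\to\Hom_V(U^*,E)$ is an isomorphism, and $W^{\perp\perp}=W$ for every $V$-submodule $W$ of $U^*$.
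\end{enumerate}

\section{Interpretation functors on $k[[x]]$-modules}\label{functors}

The second paragraph of the next proof is a known observation on images of interpretation functors \cite[3.8]{Prest}. The last paragraph imitates the usual argument for the associated primes of an extension.

\begin{proposition}\label{closure}
Let $H:\Mod V\to\Mod A$ be an interpretation functor. Suppose that each of
\[H(V_a)\quad (a\geq 1),\qquad H(E),\qquad H(V),\qquad H(K)\]
is given as a direct sum of indecomposable pure-injectives. Let $X$ be the set of all modules in these decompositions, and let $X_b$ be the set of those which occur in $H(V_a)$ for some $a\geq b$. Then $X$ is the Ziegler closure of $X_1$. Moreover, the indecomposable summands of $H(K)$ lie in the closure of $X_b$ for every $b$.
\end{proposition}

\begin{proof}
Let $\mathcal D_b$ be the definable subcategory generated by $X_b$. The $V$-modules $L$ with $H(L)\in\mathcal D_b$ form a definable subcategory containing the $V_a$ with $a\geq b$. So it contains $E$, which is their direct limit, and $V$, which is pure in their product. It then contains $K$, which is a direct limit of copies of $V$. This proves the last assertion and shows that $X\subseteq\mathcal D_1$.

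Now consider the $A$-modules which embed purely in $H(L)$ for some $L$. This class is closed under products and pure submodules. It is also closed under direct limits. Indeed, if $(M_i)$ is a direct system with $M_i$ pure in $H(L_i)$, then the split embeddings $M_i\to\prod_{j\geq i}M_j$ give pure embeddings
\[\varinjlim_i M_i\hookrightarrow\varinjlim_i\prod_{j\geq i}M_j\hookrightarrow\varinjlim_i\prod_{j\geq i}H(L_j)=H\Big(\varinjlim_i\prod_{j\geq i}L_j\Big),\]
where the transition maps between products are the projections. So the class is definable and contains $\mathcal D_1$.

Let $N\in\mathcal D_1$ be indecomposable and pure-injective, and embed it purely in some $H(L)$. By (\ref{kulikov}) there is a pure exact sequence
\[0\to M'\to H(L)\to M''\to 0\]
in which $M'=H(L')$ and $M''=H(L/L')$ are direct sums of modules from $X$.

By (\ref{tensor}), $T_N$ is an indecomposable injective subfunctor of $T_{H(L)}$. Either it meets $T_{M'}$ non-trivially or it embeds in $T_{M''}$. In both cases some non-zero finitely generated subfunctor $F$ of $T_N$ embeds in a finite sum $T_{N_1}\oplus\dots\oplus T_{N_s}$ with all $N_i\in X$. The kernels of the maps $F\to T_{N_i}$ have zero intersection. Since an indecomposable injective is uniform, one of these kernels is zero. For that $i$, both $T_N$ and $T_{N_i}$ are injective hulls of $F$. Hence $N\cong N_i$.
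\end{proof}

\section{Indecomposable unions and their $k$-duals}\label{duals}

The results of this section hold for left and for right modules.

\begin{lemma}\label{union}
Let $U$ be the union of a chain $U_1\subseteq U_2\subseteq\cdots$ of finite-dimensional indecomposable submodules. Suppose that, whenever $j\leq l$, every homomorphism $U_j\to U_l$ extends to an endomorphism of $U_l$. Then $U$ is indecomposable.
\end{lemma}

\begin{proof}
Suppose that $e\neq 0,1$ is an idempotent endomorphism of $U$. Choose $j$ such that $U_j$ meets both $\ker e$ and $\im e$ non-trivially, and then $l\geq j$ with $e(U_j)\subseteq U_l$. Extend $e|_{U_j}$ to $g\in\End(U_l)$. Neither $g$ nor $1-g$ is injective. This is impossible because $\End(U_l)$ is local.
\end{proof}

The next proposition takes the place of \cite[Proposition 7.4]{Gregory}. It assumes nothing about the residue division ring of $\End(U)$. The idea is that any endomorphism of $U^*$ agrees, on a given finite set, with the transpose of an endomorphism of $U$.

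\begin{proposition}\label{dual}
Let $U$ be an indecomposable $A$-module which has a locally nilpotent endomorphism with finite-dimensional kernel. Then $U$ is $\Sigma$-pure-injective, and $U^*$ is an indecomposable pure-injective with acc on pp-definable subgroups.
\end{proposition}

\begin{proof}
Let $x$ act as the given endomorphism. By (\ref{matlis}), $U^n$ is artinian and $(U^*)^n$ is noetherian over $V$. Since $V$ acts by $A$-endomorphisms, pp-definable subgroups are $V$-submodules. So $U$ has dcc and $U^*$ has acc on pp-definable subgroups. By (\ref{pi}), $U$ is $\Sigma$-pure-injective, $U^*$ is pure-injective and $\Gamma:=\End_A(U)$ is local.

Suppose that $e\neq0,1$ is an idempotent endomorphism of $U^*$. Take non-zero elements $\alpha\in\im e$ and $\beta\in\ker e$, and put
\[W:=\{(\alpha\circ f,\ \beta\circ f)\mid f\in\Gamma\}\subseteq (U^2)^*.\]
This is a $V$-submodule because $V$ acts on $U$ through $\Gamma$. We claim that $(\alpha,0)\in W$.

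Let $\bar u\in W^\perp\subseteq U^2$, so that $(\alpha,\beta)$ annihilates $\Gamma\bar u$. By dcc there is a smallest pp-definable subgroup $\phi(U)$ of $U^2$ containing $\bar u$, and $\phi(U)=\Gamma\bar u$ by (\ref{pi}). Thus $(\alpha,\beta)\in\phi(U)^\perp$. By (\ref{pp}), $\phi(U)^\perp$ is stable under $e$, so it contains $(e\alpha,e\beta)=(\alpha,0)$. In particular $(\alpha,0)$ annihilates $\bar u$. Hence $(\alpha,0)\in W^{\perp\perp}$, which is $W$ by (\ref{matlis}).

We now have $f\in\Gamma$ with $\alpha\circ(1-f)=0$ and $\beta\circ f=0$. Neither $1-f$ nor $f$ is surjective, which contradicts the fact that $\Gamma$ is local.
\end{proof}

\section{Rays and corays in a ray tube}\label{tubes}

Let $m\geq1$ and $n_0,\dots,n_{m-1}\geq 0$. The translation quiver $Q(m;n_0,\dots,n_{m-1})$ of \cite[\S6]{Gregory} has vertices $S_i^h[j]$, where $0\leq i<m$, $0\leq h\leq n_i$ and $j\geq1$. It is convenient to merge the first two indices. Put $p=\sum_i(n_i+1)$ and number the pairs $(i,h)$ in lexicographic order by $r\in\Z/p\Z$. Write $S_r[j]$ for $S_i^h[j]$, and set $S_r[0]=0$. Let $\eps_r=1$ if $h=n_i$ and $\eps_r=0$ otherwise, so that $\sum_r\eps_r=m$. The arrows are
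\[\mu:S_r[j]\to S_r[j+1]\quad\text{and}\quad\lambda:S_r[j+\eps_r]\to S_{r+1}[j]\qquad(j\geq1).\]

A \textbf{ray tube} is an Auslander-Reiten component $C$ of $A$ with this translation quiver. Fix such a component. Its almost split sequences have the form
\[0\to S_r[j]\xrightarrow{\left(\begin{smallmatrix}u\\ v\end{smallmatrix}\right)}S_r[j+1]\oplus S_{r+1}[j-\eps_r]\xrightarrow{(v'\ \,-u')}S_{r+1}[j+1-\eps_r]\to0\]
for $j\geq1$. When $\eps_r=0$, the module $S_{r+1}[1]$ is projective with radical $S_r[1]$. Stable tubes are the case in which every $\eps_r$ is $1$.

We picture an almost split sequence as a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix@C=40pt{
S_r[j]\ar[r]^-{u}\ar[d]_{v} & S_r[j+1]\ar[d]^{v'}\\
S_{r+1}[j-\eps_r]\ar[r]^-{u'} & S_{r+1}[j+1-\eps_r]
}}
\end{equation}
and call it an \textbf{almost split square}. Each side joining two non-zero modules is irreducible. Conversely, an irreducible map in any one of the four positions can be completed to an almost split square \cite[V.5]{ARS}.

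A \textbf{ray} is a maximal path of $\mu$-arrows and a \textbf{coray} is a maximal path of $\lambda$-arrows. There are $p$ rays, one starting at each $S_r[1]$. There are $m$ corays, one ending at each $S_r[1]$ with $\eps_r=1$.

\begin{lemma}\label{factor}
Let $j\geq 1$ and $N\in C$.
\begin{enumerate}[(a)]
\item Every irreducible map $u:S_r[j]\to S_r[j+1]$ is injective. If $N=S_s[l]$ with $l>j$, then every $f:S_r[j]\to N$ factors through $u$.
\item Let $v':S_r[j+\eps_r]\to S_{r+1}[j]$ be irreducible. If $N$ is not one of $S_{r+1}[1],\dots,S_{r+1}[j]$, then every $f:N\to S_{r+1}[j]$ factors through $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the distance from $S_r[j]$ to the end of its coray. Complete $u$ to an almost split square. Both assertions hold for $u'$, either by induction or because its domain is zero. Since $v$ embeds $\ker u$ in $\ker u'$, the map $u$ is injective. As $f$ is not a split monomorphism, $f=f_1u+f_2v$ for some $f_1,f_2$. Writing $f_2=f_3u'$ gives $f=(f_1+f_3v')u$.

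(b) We use induction on $j$. If $j=1$ and $\eps_r=0$, then $v'$ embeds the radical of a projective, so it is right almost split and we are done. Otherwise complete $v'$ to an almost split square. The assertion holds for $v$, either by induction or because its codomain $S_{r+1}[j-1]$ is zero. As $f$ is not a split epimorphism, $f=v'f_1+u'f_2$ for some $f_1,f_2$. Writing $f_2=vf_3$ gives $f=v'(f_1+uf_3)$.
\end{proof}

The next lemma shows that we may assume the mesh relations. It is an instance of the inductive choice of irreducible maps used in covering theory \cite{BG}.

\begin{lemma}\label{choice}
Up to isomorphism, the direct limit along a ray and the inverse limit along a coray do not depend on the irreducible maps chosen to represent the arrows. The maps $\mu,\lambda$ can be chosen so that they make every square \eqref{square} almost split.
\end{lemma}

\begin{proof}
Let $u_1,u_2:S_r[j]\to S_r[j+1]$ be irreducible. By \ref{factor}(a), $u_2=gu_1$ for some endomorphism $g$. Since $u_2$ is irreducible and $u_1$ does not split, $g$ is an automorphism. Similarly, \ref{factor}(b) shows that two irreducible maps $S_r[j+\eps_r]\to S_{r+1}[j]$ differ by an automorphism of their domain. (If $p=1$ then $\eps_r=1$, so the hypothesis of (b) always holds for this domain.) An isomorphism between two direct systems along a ray, or two inverse systems along a coray, can therefore be built one term at a time.

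Choose the maps $\mu$ arbitrarily. For each $r$ we define $\lambda$ on $S_r[j]$ by induction on $j$. On $S_r[1]$, take any irreducible map if $\eps_r=0$ and the zero map if $\eps_r=1$. Given $\lambda$ on $S_r[j]$, take an almost split square with $v=\lambda$. There are automorphisms $g,g'$ of its two right-hand modules with $gu=\mu$ and $g'u'=\mu$, where $g'=1$ if the domain of $u'$ is zero. Define $\lambda$ on $S_r[j+1]$ to be $g'v'g^{-1}$.
\end{proof}

Fix such a choice, regard the maps $\mu$ as inclusions and put $S_r[\infty]=\bigcup_jS_r[j]$. Since the squares commute, the maps $\lambda$ glue to homomorphisms
\[\lambda:S_r[\infty]\to S_{r+1}[\infty].\]

\begin{lemma}\label{kernels}
For all $r$ and all $j\geq0$ we have $\lambda^{-1}(S_{r+1}[j])=S_r[j+\eps_r]$. If $\eps_{r-1}=1$, then the endomorphism $\lambda^p$ of $S_r[\infty]$ is surjective.
\end{lemma}

\begin{proof}
By exactness of the almost split sequence, the vertical maps in \eqref{square} induce an isomorphism between the cokernels of the horizontal maps. Therefore $\lambda$ induces isomorphisms
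\begin{equation}\label{quotients}
S_r[\infty]/S_r[j]\cong S_{r+1}[\infty]/S_{r+1}[j-\eps_r]\qquad(j\geq1).
\end{equation}
This gives the first assertion except when $j=\eps_r=0$. In that case $\ker\lambda$ is contained in $\lambda^{-1}(S_{r+1}[1])=S_r[1]$. But $\lambda$ embeds $S_r[1]$ as the radical of $S_{r+1}[1]$, so $\ker\lambda=0$.

Suppose that $\eps_{r-1}=1$. Compose $p$ of the isomorphisms \eqref{quotients}, beginning with $j=m$. The index in brackets reaches $0$ only at the last step. So $\lambda^p$ induces an isomorphism $S_r[\infty]/S_r[m]\cong S_r[\infty]$.
\end{proof}

For $r\in\Z/p\Z$ and $a\geq1$, Lemma \ref{kernels} gives
\begin{equation}\label{Z}
Z_r^a:=\ker\big(\lambda^a:S_{r-a}[\infty]\to S_r[\infty]\big)=S_{r-a}[\eps_{r-a}+\dots+\eps_{r-1}].
\end{equation}
Once any initial zero terms are removed, the sequence
\[Z_r^1\xleftarrow{\ \lambda\ }Z_r^2\xleftarrow{\ \lambda\ }Z_r^3\xleftarrow{\ \lambda\ }\cdots\]
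is a coray. Every coray arises in this way from some $r$ with $\eps_{r-1}=1$, and then there are no zero terms. In particular, the non-zero $Z_r^a$ are exactly the modules in $C$. Each module in $C$ occurs for only finitely many $a$.

\begin{proposition}\label{limits}
Let $U$ be $S_r[\infty]$ or $\varinjlim_a(Z_r^a)^*$. Then $U$ is indecomposable and $\Sigma$-pure-injective, and $U^*$ is an indecomposable pure-injective with acc on pp-definable subgroups. In the second case $U^*\cong\varprojlim_aZ_r^a$.
\end{proposition}

\begin{proof}
The last assertion holds because the $Z_r^a$ are finite-dimensional. For the rest, it is enough to check the hypotheses of \ref{union} and \ref{dual}.

Let $U=S_r[\infty]$. Repeated use of \ref{factor}(a) extends any map $S_r[j]\to S_r[l]$ with $j\leq l$ to an endomorphism of $S_r[l]$. By \eqref{Z}, the kernel of $\lambda^{ap}$ on $U$ is $S_r[am]$. So $\lambda^p$ is locally nilpotent with finite-dimensional kernel.

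Let $U=\varinjlim_a(Z_r^a)^*$. We may assume that $\eps_{r-1}=1$. The modules $Z_r^{ap}=S_r[am]$ are cofinal in the coray, and the maps $\lambda^p$ between them are surjective by \ref{kernels}. Thus $U$ is the union of the chain $U_a:=S_r[am]^*$.

If $b>c$, then $Z_r^b$ either lies on a different ray from $Z_r^c$ or lies strictly further along the same ray. So repeated use of \ref{factor}(b) lifts any map $Z_r^b\to Z_r^c$ to an endomorphism of $Z_r^b$. Taking duals shows that the chain $(U_a)$ satisfies the hypothesis of \ref{union}.

Finally, $\lambda^p$ restricts to a nilpotent endomorphism of each $S_r[am]$, with kernel $S_r[m]$, and these endomorphisms commute with the transition maps. Their duals define a locally nilpotent endomorphism of $U$. Its kernel meets every $U_a$ in a subspace of dimension $\dim S_r[m]$, and so is finite-dimensional.
\end{proof}

\section{Ziegler closures of ray and coray tubes}\label{closures}

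For a ray tube $C$, put
\[Y:=\bigoplus_{r\in\Z/p\Z}S_r[\infty],\]
and let $x$ be the endomorphism of $Y$ which is $\lambda:S_r[\infty]\to S_{r+1}[\infty]$ on each summand. As $x^a$ sends different summands into different summands,
\begin{equation}\label{Ykernels}
\ker x^a=\bigoplus_{r\in\Z/p\Z}Z_r^a.
\end{equation}
Hence $x$ is locally nilpotent with finite-dimensional kernel. By (\ref{matlis}), $B:=Y^*$ is a finitely generated $V$-module, and it carries a commuting left action of $A$. It has positive rank over $V$ because it is infinite-dimensional over $k$.

\begin{theorem}[{\cite[Theorem 8.1]{Gregory}}]\label{main}
Let $A$ be a finite-dimensional algebra over a field $k$, and let $C$ be an Auslander-Reiten component of $A$ with translation quiver $Q(m;n_0,\dots,n_{m-1})$. The points of the Ziegler closure of $C$ are:
\begin{enumerate}
\item the modules in $C$;
\item the direct limits $S_i^h[\infty]=\varinjlim_jS_i^h[j]$ for $0\leq i<m$ and $0\leq h\leq n_i$, each of which is indecomposable and $\Sigma$-pure-injective;
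\item the inverse limits $\widehat{S_i^0}=\varprojlim_jS_i^0[1+m(j-1)]$ for $0\leq i<m$, each of which is indecomposable and pure-injective and has acc on pp-definable subgroups;
\item generic modules $G_1,\dots,G_d$, where $1\leq d<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The modules $S_i^0[1+m(j-1)]$ are cofinal in the coray ending at $S_i^{n_i}[1]$. So the modules in (3) are the inverse limits along the $m$ corays. The properties asserted in (2) and (3) are given by \ref{limits}.

Consider
\[H:=\Hom_V(B,-):\Mod V\to\Mod A.\]
This functor commutes with all limits. It commutes with direct limits because $B$ is finitely presented over $V$. By (\ref{matlis}), $H(E)\cong Y$, compatibly with the actions of $A$ and $x$. Now $V_a$ is isomorphic to the kernel of $x^a$ on $E$, and $V$ is the inverse limit of these kernels along multiplication by $x$. Applying $H$ and using \eqref{Ykernels}, we obtain
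\[H(V_a)\cong\bigoplus_rZ_r^a,\qquad H(E)\cong\bigoplus_rS_r[\infty],\qquad H(V)\cong\bigoplus_r\varprojlim_aZ_r^a.\]
The non-zero summands here are exactly the modules in (1), (2) and (3) respectively.

The module $H(K)$ is a non-zero finite-dimensional $K$-vector space on which $K$ acts by $A$-endomorphisms. By (\ref{endo}), it is a direct sum of copies of finitely many indecomposable pure-injectives $G_1,\dots,G_d$, each of finite length over its endomorphism ring. Proposition \ref{closure} now shows that the closure of $X_1=C$ consists of the modules listed.

It remains to see that each $G_i$ is infinite-dimensional. A finite-dimensional indecomposable module is isolated and does not belong to $X_b$ for large $b$, so for such $b$ it is not in the closure of $X_b$. On the other hand, $G_i$ lies in the closure of every $X_b$ by \ref{closure}.
\end{proof}

A component $C$ is a \textbf{coray tube} if the $k$-duals of its modules form a ray tube $C^*$ of left $A$-modules. The same bimodule handles this case.

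\begin{cor}[{\cite[Corollary 8.2]{Gregory}}]
The Ziegler closure of a coray tube $C$ consists of the modules in $C$, the direct limits along its rays, the inverse limits along its corays and a finite non-empty set of generic modules. The direct limits are indecomposable and $\Sigma$-pure-injective. The inverse limits are indecomposable pure-injectives with acc on pp-definable subgroups.
\end{cor}

\begin{proof}
Form $S_r[\infty]$, $Z_r^a$, $Y$ and $B$ from $C^*$, so that $B$ is now a right $A$-module. The direct limits along the rays of $C$ are the modules $\varinjlim_a(Z_r^a)^*$, and the inverse limits along its corays are the modules $S_r[\infty]^*$. They have the stated properties by \ref{limits}.

Since $B$ is finitely presented over $V$, the functor $H:=-\otimes_VB$ is an interpretation functor. We have $B/x^aB\cong(\ker x^a)^*$, and $E$ is the direct limit of the $V_a$ along multiplication by $x$. Hence
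\[H(V_a)\cong\bigoplus_r(Z_r^a)^*,\qquad H(E)\cong\bigoplus_r\varinjlim_a(Z_r^a)^*,\qquad H(V)\cong\bigoplus_rS_r[\infty]^*.\]
Again $H(K)$ is non-zero and finite-dimensional over $K$. We conclude as in the last two paragraphs of the proof of \ref{main}.
\end{proof}

We do not settle Gregory's question \cite[Question 1]{Gregory} of whether the generic module in the closure is unique. For a ray tube, the proof of \ref{main} puts it in the following form.

\begin{question}
Is the $A$-module $\Hom_V(Y^*,K)$ always a direct sum of copies of one indecomposable module?
\end{question}

\end{document}
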